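\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Minimal classes and one-sided obstructions\\ for implicit representation of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hereditary class is superfactorial if its number of labelled $n$-vertex graphs is not $2^{O(n\log n)}$. It has been an open question whether a minimal superfactorial class exists. We show that such classes exist, and that every hereditary class of at most factorial speed lies in one. Likewise, every hereditary class with an implicit representation lies in a minimal class without one, which can be chosen factorial. This disproves the conjecture of Lozin, Mayhill and Zamaraev that factorial speed is decided by the bipartite, co-bipartite and split graphs of a class. We also show that the conjecture fails by the largest possible margin. On the positive side, we prove that a class of coloured bipartite graphs defined by one forbidden induced subgraph with two white vertices has an implicit representation if and only if its speed is at most factorial. In particular, the one-sided extension of quasi-chain graphs has an implicit representation, which answers a question of Alecu, Atminas, Lozin and Malyshev.
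\end{abstract}

{\it Keywords}: hereditary class; factorial speed; implicit representation; minimal class

\section{Introduction}

The {\it speed} of a class of graphs is the number of its members with vertex set $\{1,\ldots,n\}$. A hereditary class is {\it at most factorial} if its speed is $2^{O(n\log n)}$, and {\it superfactorial} otherwise. It admits an {\it implicit representation} \cite{KNR} if the vertices of its $n$-vertex graphs can be given labels of $O(\log n)$ bits from which adjacency can be read. A class with an implicit representation is at most factorial. The converse, known as the implicit graph conjecture, was disproved by Hatami and Hatami \cite{HH}.

Chain graphs, interval graphs, planar graphs and many other classes have both properties, but neither property has a structural characterisation. This is in contrast with the slower speeds, which are described by finitely many minimal classes \cite{BBW}. Three approaches to the factorial case have been proposed.
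\begin{itemize}
\item Find the {\it minimal} superfactorial classes, i.e., those whose proper hereditary subclasses are all at most factorial. No such class has been known, and Lozin and Zamaraev \cite{LZ15} raised the possibility that none exists.
\item Reduce the problem to graphs with two homogeneous parts. Lozin, Mayhill and Zamaraev \cite{LMZ} conjectured that a hereditary class is factorial if and only if the fastest of its subclasses of bipartite, co-bipartite and split graphs is factorial.
\item Consider only finitely many forbidden induced subgraphs. The known obstructions in this setting, called boundary classes, are derived from forests \cite{LZ15}. They give a complete answer for bipartite graphs with one forbidden subgraph \cite{Allen,LZ17}.
\end{itemize}
For implicit representation, the search for a characterisation was taken up in \cite{AAALZ}.

In the present paper, we determine the outcome of the first two approaches. Our main result, proved in Section~\ref{sec:minimal}, is that minimal classes exist for both properties, and that {\it every} class having one of the properties lies in a minimal class that fails it. A description of the minimal classes would therefore have to accommodate all the classes it was meant to explain. The conjecture of \cite{LMZ} is refuted as a corollary. In Section~\ref{sec:bip}, we show that it fails even for classes of speed $2^{n^{2-\varepsilon}}$. We also show there that forests do not suffice for the third approach, once two graphs are forbidden.

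The picture is much better in the vicinity of chain graphs. Alecu, Atminas, Lozin and Malyshev \cite{AALM} gave an implicit representation of {\it quasi-chain graphs}, the bipartite graphs with no induced $2P_3$ whose two centres lie in the same part. They asked whether one still exists if $2P_3$ is forbidden only with its centres in a prescribed part. The result of \cite{AALM} was extended to larger two-sided obstructions in \cite{AAALZ}, where the one-sided question is again listed as open. The general bounds known for small classes \cite{SZZ} do not apply, because quasi-chain graphs encode all permutations \cite{AALM}. In Section~\ref{sec:one}, we answer the question affirmatively and settle the problem for every one-sided obstruction with two vertices in the prescribed part. Notation and two basic tools are collected in Section~\ref{sec:pre}.

\section{Preliminaries}
\label{sec:pre}

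Graphs are finite and simple, $N(v)$ is the neighbourhood of $v$, and $[n]=\{1,\ldots,n\}$. A class is {\it hereditary} if it is closed under isomorphism and vertex deletion. The {\it hereditary closure} of a set of graphs is the smallest hereditary class containing it. A graph is {\it co-bipartite} if its vertices can be partitioned into two cliques, and {\it split} if they can be partitioned into a clique and an independent set. The {\it bipartite complement} $\widetilde G$ of a bipartite graph $G$ is obtained by exchanging edges and non-edges between its two parts.

In an implicit representation, adjacency is a fixed function of the two labels, called the {\it decoder}. As in \cite{HH}, the decoder may depend on the class and on $n$, and no computability condition is imposed. We assume that the label of a vertex includes its {\it name}, a distinct number in $[n]$. Labels of $b$ bits then yield a graph on at most $2^b$ vertices that contains every $n$-vertex member of the class as an induced subgraph.

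Suppose every subgraph of $G$ has a vertex of degree at most $d$. Then the vertices can be ordered so that each has at most $d$ earlier neighbours, and listing their names gives labels of $O(d\log n)$ bits. We also use the following standard reduction.

\begin{lemma}\label{lem:blocks}
Let $X$ be a hereditary class. If the $2$-connected graphs in $X$ have speed $2^{O(n\log n)}$, then so does $X$. If they admit an implicit representation, then so does $X$.
\end{lemma}

\begin{proof}
The blocks of an $n$-vertex graph have at most $2n$ vertices in total. Hence their vertex sets can be listed with $O(n\log n)$ bits, and the first statement follows.

For the second statement, choose a root in each connected component, and call the vertex of a block closest to the root its top. Every non-root vertex $v$ lies in exactly one block $B$ of which it is not the top. We let $v$ record the number and the size of $B$, its own label in $B$, the name of the top of $B$, and whether it is adjacent to that top. Two vertices lie in a common block if and only if they record the same block or one records the other as its top. In both cases their adjacency is determined.
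\end{proof}

A {\it cycle of length} $\ell\ge2$ in a hypergraph is a cycle of length $2\ell$ in its vertex--edge incidence graph. Thus two edges sharing two vertices form a cycle of length $2$. For a hypergraph $\mathcal P$ and a graph $R$ on the same vertex set, $\mathcal P+R$ denotes the hypergraph formed by the edges of both, counted with multiplicity.

\section{Minimal classes}
\label{sec:minimal}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:minimal}
Let $Y$ be a hereditary class.
\begin{itemize}
\item[(a)] If $Y$ is at most factorial, then $Y$ is contained in a minimal superfactorial class $X$.
\item[(b)] If $Y$ admits an implicit representation, then $X$ can be chosen so that all its proper hereditary subclasses admit one.
\item[(c)] If $Y$ admits an implicit representation, then $Y$ is also contained in an at most factorial hereditary class that admits no implicit representation, although all its proper hereditary subclasses do.
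\end{itemize}
\end{theorem}

We build $X$ in stages. A graph of a given stage is the union of a fixed graph and a variable sparse graph. The variable part supplies the speed, but only on vertex sets of large density. The fixed part forces every such set to contain all graphs of the earlier stages.

Two ingredients come from earlier work. Placing copies of a graph on the edges of a hypergraph of large girth goes back to Ne\v{s}et\v{r}il and R\"odl \cite{NR}, and the hypergraphs to Erd\H{o}s and Hajnal \cite{EH}. The separate treatment of small and large induced subgraphs, and the union bound in part (c), follow Hatami and Hatami \cite{HH}; see also \cite{BDSZZ}.

\subsection{A sparse hypergraph}

\begin{lemma}\label{lem:hyper}
For all integers $u,g\ge2$ and $j\ge1$ there is a $\delta>0$ such that, for every sufficiently large $n$, there are a $u$-uniform hypergraph $\mathcal P$ on $[n]$ and a family $\mathcal R$ of at least $n^{2jn}$ graphs on $[n]$ with the following properties for every $R\in\mathcal R$.
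\begin{itemize}
\item[(1)] Every set of at least $\delta n$ vertices contains an edge of $\mathcal P$.
\item[(2)] Every non-empty subgraph of $R$ with fewer than $\delta n$ vertices has a vertex of degree at most $3$.
\item[(3)] The hypergraph $\mathcal P+R$ has no cycle of length at most $g$.
\item[(4)] Every non-empty set $S$ with $|S|\le\sqrt n$ contains a vertex $v$ such that at most $3$ edges of $\mathcal P+R$ contain both $v$ and another vertex of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K=4j$, $\delta=1/(12K^2)$, $D=\lceil 8\delta^{-u}\rceil$ and $L=D+K$. Choose a sequence of $Dn$ ordered $u$-tuples and a sequence of $Kn$ ordered pairs, with all entries independent and uniform in $[n]$. We refer to both kinds as tuples. We claim that each of the following four events has probability $1-o(1)$.

{\it Every set of at least $\delta n$ vertices contains at least $4n$ of the $u$-tuples.} For a fixed set the expected number is at least $8n$. By Chernoff's bound the set fails with probability at most $e^{-n}$, and there are at most $2^n$ sets.

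{\it Every set of $s$ vertices, $1\le s\le\delta n$, contains fewer than $2s$ of the pairs.} For a fixed $s$, the probability of failure is at most
\[
\binom ns\binom{Kn}{2s}\Big(\frac sn\Big)^{4s}\le\Big(\frac{6K^2s}{n}\Big)^s .
\]
This is at most $2^{-s}$ and tends to $0$ for each fixed $s$, so the sum over $s$ is $o(1)$.

{\it At most $\log n$ tuples have a repeated entry or lie on a cycle of length at most $g$.} The expected number of tuples with a repeated entry is at most $Lu^2$. The expected number of cycles of length $\ell$ is at most $n^\ell(Ln)^\ell(u^2/n^2)^\ell=(Lu^2)^\ell$. These bounds do not depend on $n$, so Markov's inequality applies.

{\it Every set $S$ of $s$ vertices, $1\le s\le\sqrt n$, satisfies $\sum_e(e_S-1)<2s$.} Here $e_S$ is the number of entries of the tuple $e$ that lie in $S$, and the sum is over the tuples with $e_S\ge2$. If the inequality fails, then for some $r$ there are $r$ tuples with $r+2s$ specified entries in $S$. For a fixed $s$, this has probability at most
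\[
\binom ns\sum_{r\ge0}\binom{Ln}{r}2^{ur}\Big(\frac sn\Big)^{r+2s}
\le\Big(\frac{en}{s}\Big)^s e^{2^uLs}\Big(\frac sn\Big)^{2s}
=\Big(\frac{e^{1+2^uL}\,s}{n}\Big)^s ,
\]
and the sum over $s\le\sqrt n$ is $o(1)$.

Consequently, we can fix the $u$-tuples so that all four events hold for at least half of the $n^{2Kn}$ sequences of pairs. Obtain $\mathcal P$ by discarding the $u$-tuples that have a repeated entry or lie on a cycle of length at most $g$ formed by $u$-tuples. From each good sequence of pairs, obtain a graph $R$ by discarding the pairs that have a repeated entry or lie on any cycle of length at most $g$. Let $\mathcal R$ be the set of these graphs.

Property (3) holds by construction. Property (1) holds because at most $\log n$ tuples were discarded, and (2) follows from the second event. The fourth event gives $\sum_e e_S\le2\sum_e(e_S-1)<4s$, which implies (4).

Finally, consider a good sequence that produces a given $R$. All but at most $\log n$ of its terms are among the at most $2Kn$ oriented edges of $R$. So there are at most $(2Kn)^{Kn}n^{O(\log n)}$ such sequences, and $|\mathcal R|\ge n^{(1-o(1))Kn}\ge n^{2jn}$.
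\end{proof}

\subsection{The construction}

Let $Y$ be a hereditary class. For $j=1,2,\ldots$ we define a finite set of graphs, called the graphs of {\it stage} $j$.

Let $U_j$ be the disjoint union of all graphs of the earlier stages, one copy of each graph in $Y$ with at most $j$ vertices, and $j+1$ isolated vertices. Put $u_j=|V(U_j)|$. Apply Lemma~\ref{lem:hyper} with $u=u_j$ and $g=2^{u_j}$ to obtain $\delta_j$, a large number $n_j>u_j$, a hypergraph $\mathcal P_j$ and a family $\mathcal R_j$. Let $B_j$ be the graph on $[n_j]$ obtained by placing a copy of $U_j$ on every edge of $\mathcal P_j$. Choose a non-empty subfamily $\mathcal R'_j\subseteq\mathcal R_j$. The graphs of stage $j$ are
\[
B_j\cup R\qquad(R\in\mathcal R'_j).
\]
Let $X$ be the hereditary closure of the graphs of all stages.

By property (3), two edges of $\mathcal P_j+R$ share at most one vertex. Hence every edge of $\mathcal P_j$ induces exactly $U_j$ in $B_j\cup R$, and distinct graphs $R$ give distinct graphs $B_j\cup R$. Since $\mathcal P_j$ has an edge, $Y\subseteq X$.

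Let $G$ be a $2$-connected graph in $X-Y$. Its {\it stage} is the least $j$ such that $G$ is an induced subgraph of a graph of stage $j$. Let $m=|V(G)|$. We call $G$
\begin{itemize}
\item {\it small} if $m\le\sqrt{n_j}$,
\item {\it medium} if $\sqrt{n_j}<m<\delta_jn_j$,
\item {\it large} otherwise.
\end{itemize}

\begin{claim}\label{cl:size}
If $G$ has stage $j$, then $m>2^{u_j}$. In particular, $j<u_j<\log_2m$.
\end{claim}

\begin{proof}
Let $G$ be induced by a set $S$ in $B_j\cup R$, and suppose that $m\le2^{u_j}$. By (3), the incidence graph between $S$ and the edges of $\mathcal P_j+R$ is a forest. Every edge of $G$ lies within an edge of this hypergraph, and $G$ is $2$-connected, so all of $S$ lies within one edge. Thus $G$ is a connected induced subgraph of $U_j$ with at least three vertices. It follows that $G$ belongs to $Y$ or has an earlier stage, a contradiction.
\end{proof}

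\begin{claim}\label{cl:labels}
The small and medium graphs of all stages together admit an implicit representation.
\end{claim}

\begin{proof}
Let $G$ have stage $j$ and be induced by a set $S$ in $B_j\cup R$. One bit of each label says whether $G$ is small or medium.

If $G$ is medium, then a vertex records $j$ and its number in $[n_j]$. This takes $O(\log m)$ bits, since $n_j<m^2$. The graph $B_j$ depends on $j$ alone, so the decoder can read adjacency in $B_j$ from these data. By (2), the edges of $R[S]$ are represented by listing at most three names at each vertex.

If $G$ is small, then by (4) we can order $S$ so that each vertex $v$ lies in at most three edges of $\mathcal P_j+R$ that contain an earlier vertex of $S$. Number the edges that meet $S$ at least twice; there are at most $3m$ of them. For each of its at most three edges $e$, the vertex $v$ records
\begin{itemize}
\item the number of $e$ and the name of the first vertex of $e\cap S$;
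\item its own position in $e\cap S$;
\item its adjacency to the earlier vertices of $e\cap S$, as a string of at most $u_j$ bits.
\end{itemize}
By Claim~\ref{cl:size}, this takes $O(\log m)$ bits. Two vertices lie in a common edge if and only if they both record it or one names the other as its first vertex. In this case the string of the later vertex gives their adjacency. Otherwise they are non-adjacent.
\end{proof}

\begin{claim}\label{cl:large}
A proper hereditary subclass of $X$ contains only finitely many large graphs, up to isomorphism.
\end{claim}

\begin{proof}
The subclass omits some graph $H\in X$, which is an induced subgraph of a graph of some stage $i$. Then $H$ is an induced subgraph of $U_j$ for all $j>i$. By (1), every large graph of stage $j>i$ contains $U_j$, and hence $H$. The first $i$ stages contribute finitely many graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
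Let $X'$ be a proper hereditary subclass of $X$. By Claim~\ref{cl:large}, all but finitely many $2$-connected graphs in $X'$ are small, medium or in $Y$. Therefore Claim~\ref{cl:labels} and Lemma~\ref{lem:blocks} show that $X'$ is at most factorial if $Y$ is, and that $X'$ admits an implicit representation if $Y$ does. This holds for any choice of the families $\mathcal R'_j$.

For (a) and (b), take $\mathcal R'_j=\mathcal R_j$. Then $X$ has at least $n_j^{2jn_j}$ graphs on $[n_j]$ for every $j$, so it is superfactorial.

For (c), write $n=n_j$ and $M=n^j$, and form $\mathcal R'_j$ by drawing $M^2$ independent uniform members of $\mathcal R_j$. A fixed graph $W$ on $[M]$ contains at most $M^n=n^{jn}$ labelled graphs on $[n]$ as induced subgraphs. This is at most half of the graphs $B_j\cup R$ with $R\in\mathcal R_j$. So $W$ contains all the chosen graphs with probability at most $2^{-M^2}$. There are fewer than $2^{M^2}$ graphs $W$. Hence we can choose $\mathcal R'_j$, of size at most $n_j^{2j}$, so that no graph on $n_j^{\,j}$ vertices contains all graphs of stage $j$. As $j$ is arbitrary, $X$ has no implicit representation.

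It remains to bound the speed of this class. A large graph with $m$ vertices and stage $j$ satisfies $n_j<m^2$ and $j<m$. It is specified by $j$, a member of $\mathcal R'_j$ and a map $[m]\to[n_j]$, which gives $2^{O(m\log m)}$ possibilities. The other $2$-connected graphs in $X$ admit an implicit representation. By Lemma~\ref{lem:blocks}, $X$ is at most factorial.
\end{proof}

In each part of the theorem, $Y$ is necessarily a proper subclass of the class constructed. This gives the following reformulation.

\begin{corollary}
A hereditary class is at most factorial if and only if it is a proper subclass of a minimal superfactorial class. It admits an implicit representation if and only if it is a proper subclass of a minimal hereditary class with no implicit representation.
\end{corollary}

\section{Bipartite graphs, forests and factorial speed}
\label{sec:bip}

Let $Y$ be the hereditary closure of the cycle $C_5$ together with all matchings, and let $X$ be given by Theorem~\ref{thm:minimal}(b). Since $C_5$ is not bipartite, co-bipartite or split, the three corresponding subclasses of $X$ are proper. The bipartite subclass contains all matchings, so its speed is $2^{\Theta(n\log n)}$. Thus the conjecture of \cite{LMZ} is false.

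\begin{corollary}
There is a superfactorial hereditary class whose bipartite, co-bipartite and split graphs admit an implicit representation.
\end{corollary}

We now determine how badly the conjecture can fail. Suppose a hereditary class omits a bipartite graph, a co-bipartite graph and a split graph. By a theorem of Alon, Balogh, Bollob\'as and Morris \cite{ABBM}, its speed is at most $2^{n^{2-\varepsilon}}$ for some $\varepsilon>0$ and all large $n$. The next result is therefore best possible.

\begin{theorem}\label{thm:gap}
For every $\varepsilon>0$ there is a hereditary class of speed at least $2^{n^{2-\varepsilon}}$, for all large $n$, whose subclasses of bipartite, co-bipartite and split graphs are at most factorial.
\end{theorem}

\begin{proof}
Assume $\varepsilon<1$, and put $p=n^{-\varepsilon/2}$ and $c_0=\lceil8/\varepsilon\rceil$. For every sufficiently large $n$ there is a graph $H_n$ on $[n]$ such that
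\begin{itemize}
\item[(i)] $H_n$ has at least $pn^2/4$ edges;
\item[(ii)] any $m\le n^{\varepsilon/4}$ vertices span at most $c_0m$ edges;
\item[(iii)] any $m\le11p^{-1}\ln n$ vertices span at most $\lceil50\ln n\rceil m$ edges;
\item[(iv)] at least half of the spanning subgraphs of $H_n$ have independence number at most $5p^{-1}\ln n$.
\end{itemize}
Indeed, the random graph $G(n,p)$ has these properties with probability $1-o(1)$. This is clear for (i). The probability that some $m$ vertices span at least $cm$ edges is at most $\big(n(emp/2c)^c\big)^m$, which is at most $n^{-m}$ in the settings of (ii) and (iii). A uniformly random spanning subgraph of $G(n,p)$ is distributed as $G(n,p/2)$, whose expected number of independent sets of size $a$ is at most $\exp\big(a(\ln n-p(a-1)/4)\big)$. This gives (iv).

Let $X$ be the hereditary closure of the spanning subgraphs described in (iv), over all large $n$. By (i), the speed of $X$ is at least $2^{pn^2/4-1}\ge2^{n^{2-\varepsilon}}$.

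Let $G\in X$ be a bipartite, co-bipartite or split graph with $m$ vertices, obtained from $H_n$. By (ii), cliques in $H_n$ have at most $2c_0+1$ vertices. Together with (iv), this gives $m\le11p^{-1}\ln n$. If $n\ge m^{4/\varepsilon}$, then $G$ has at most $c_0m$ edges by (ii). Otherwise $\log n=O(\log m)$, and by (iii) the graph $G$ is specified by $n$, a map $[m]\to[n]$ and a subset of $O(m\log n)$ edges. In both cases there are $2^{O(m\log m)}$ possibilities.
\end{proof}

We turn to the third approach. The class of $H$-free bipartite graphs is at most factorial if and only if both $H$ and $\widetilde H$ are forests \cite{Allen,LZ17}; see \cite{AAALZ}. One might hope that, more generally, it suffices to forbid some forest and the bipartite complement of some forest. This is not so.

Let $S_{3,3,3}$ be the tree formed by three paths of length $3$ with a common end. The proof below combines the notion of an edge-asteroid \cite{FHH} with the familiar device of resolving point--line incidences arbitrarily; see, e.g., \cite{FPS}.

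\begin{theorem}\label{thm:forest}
The class of bipartite graphs with no induced $S_{3,3,3}$ and no induced $\widetilde{S_{3,3,3}}$ has speed $2^{\Omega(n^{4/3})}$.
\end{theorem}

\begin{proof}
Take $\lfloor n/2\rfloor$ points and $\lceil n/2\rceil$ lines in the plane with $\Omega(n^{4/3})$ incidences \cite[Chapter~4]{Mat}. After a rotation, the points have distinct first coordinates and no line is vertical. Join a point to a line if it lies strictly above the line, do not join them if it lies strictly below, and decide the incident pairs arbitrarily. This gives $2^{\Omega(n^{4/3})}$ graphs.

Suppose one of them contains an induced $S_{3,3,3}$. Write its three pendant edges as $p_i\ell_i$, with the points $p_1,p_2,p_3$ ordered from left to right. The path from $p_1$ to $p_3$ in the tree contains no neighbour of $p_2$ or $\ell_2$. Some line $\ell\ne\ell_2$ on this path has one neighbour $q$ on the path to the left of $p_2$ and one neighbour $q'$ to the right.

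The points $q$ and $q'$ are weakly above $\ell$ and weakly below $\ell_2$, while $p_2$ is weakly below $\ell$ and weakly above $\ell_2$. Hence the affine function $\ell-\ell_2$ is non-positive at the first coordinates of $q$ and $q'$, and non-negative strictly between them. This forces $\ell=\ell_2$, a contradiction.

Reflecting the plane in a horizontal line shows that the bipartite complements of our graphs contain no induced $S_{3,3,3}$ either. Since $\widetilde{S_{3,3,3}}$ is connected, its bipartition is unique, and the theorem follows.
\end{proof}

\section{Implicit representation of one-sided classes}
\label{sec:one}

In this section, a bipartite graph comes with a partition into {\it white} and {\it black} vertices, and induced subgraphs must respect the colours. Let $F_t$ have two white vertices and $2t+2$ black vertices: $t$ private neighbours of each white vertex, one common neighbour and one common non-neighbour. Note that $\widetilde{F_t}=F_t$. The graph $2P_3$ with white centres is an induced subgraph of $F_2$.

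\begin{theorem}\label{thm:one}
For every $t\ge2$, the coloured bipartite graphs with no induced $F_t$ admit an implicit representation, with labels of $O(t\log t\cdot\log n)$ bits.
\end{theorem}

We first arrange the white vertices in a tree, along whose branches the neighbourhood of a black vertex is nearly monotone. The black vertex then describes its neighbourhood by a single threshold, and the white vertices correct the resulting errors. A white vertex may have about $\log n$ errors to correct, so it cannot afford a full name for each of them. The main task is to identify the black vertices involved more cheaply.

\subsection{Labelling along a tree}

A {\it branch} of a rooted tree is a path from the root to a leaf. We say that $v$ is {\it above} $u$ if $v$ is a proper ancestor of $u$.

\begin{lemma}\label{lem:tree}
Let $k\ge1$ and let $G$ be a coloured bipartite graph with $n$ vertices. Suppose the white vertices form a rooted tree $T$ in which each vertex has at most two children, and each black vertex $x$ is assigned a branch $\beta(x)$. Suppose also that
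\begin{itemize}
\item[$(*)$] whenever $v$ is above $u$, at most $k$ black vertices are adjacent to $u$ and not to $v$.
\end{itemize}
Then there are labels of $O(k\log(k+1)\log n)$ bits from which a decoder independent of $G$ determines whether $u\in\beta(x)$ and, if so, whether $u$ is adjacent to $x$.
\end{lemma}

\begin{proof}
We start with a standard recursive decomposition of $T$ into subtrees, called {\it pieces}. The only piece of level $0$ is $T$. In each piece $P$ we choose a vertex, its {\it centre}. The at most three components left after deleting the centre are pieces of the next level.

The {\it boundary} of $P$ consists of the vertices outside $P$ that have a neighbour in $P$ in the tree. Each of them is the centre of a larger piece containing $P$. At even levels we choose the centre so that each component has at most half of the vertices of $P$. At odd levels we choose it so that each component is adjacent to at most half of the boundary of $P$. By induction, boundaries have at most $3$ vertices at even levels and at most $4$ at odd levels. The largest level is $h=O(\log n)$.

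\medskip
{\it Prediction.} For a black vertex $x$ we perform a binary search along $\beta(x)$. It visits pieces $P_0(x)=T,P_1(x),\ldots$, each of which meets $\beta(x)$ in a path. Let $c$ be the centre of $P_a(x)$.
\begin{itemize}
\item If $c\notin\beta(x)$, we keep the whole path.
\item If $c\in\beta(x)$ is adjacent to $x$, we keep the part of the path below $c$.
\item If $c\in\beta(x)$ is not adjacent to $x$, we keep the part above $c$.
\end{itemize}
If nothing is kept, the search stops. Otherwise $P_{a+1}(x)$ is the piece of level $a+1$ containing the part kept.

Let $\tau(x)$ be the lowest centre on $\beta(x)$ that the search finds adjacent to $x$, if there is one. For $u\in\beta(x)$, we {\it predict} that $u$ is adjacent to $x$ if $u$ equals $\tau(x)$ or is above it, and non-adjacent otherwise. The prediction is correct for every centre on $\beta(x)$ met by the search. We call $(u,x)$ an {\it error} if $u\in\beta(x)$ and the prediction is wrong.

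Consider an error $(u,x)$, and let $Q_j$ denote the piece of level $j$ containing $u$. Let $a$ be the last level with $Q_a=P_a(x)$. Let $b>a$ be the first level at which the centre of $Q_b$ forms an error with $x$. This level exists, because $u$ is itself the centre of some $Q_j$ with $j>a$. We call $\{a+1,\ldots,b\}$ the {\it span} of the error.

\begin{claim}\label{cl:span}
For each white vertex $u$ and each level $j$, at most $4k$ errors $(u,x)$ have $j$ in their span.
\end{claim}

\begin{proof}
Let $(u,x)$ be such an error, and let $c$ be the centre of $Q_a$. The search discarded $u$ at level $a$. Hence $c\in\beta(x)$, and either $c$ is adjacent to $x$ and below $u$, or $c$ is non-adjacent to $x$ and above $u$. The prediction is the same for all vertices on the path from $u$ to $c$.

Let $v$ be the first vertex of this path outside $Q_j$. Then $v$ is on the boundary of $Q_j$ and lies in $Q_a$. So $v$ is the centre of $Q_i$ for some $a\le i<j$. Since $j\le b$, the prediction is correct for $v$, whereas it is wrong for $u$. Therefore $x$ is adjacent to the lower of $u$ and $v$ and not to the higher. There are at most four choices of $v$, and by $(*)$ each accounts for at most $k$ vertices $x$.
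\end{proof}

{\it Suspects.} Let $m_a(x)$ be the least level of a piece contained in $P_a(x)$ whose centre forms an error with $x$. Put $m_a(x)=h+1$ if there is no such piece. The sequence $m_0(x),m_1(x),\ldots$ is non-decreasing. For a piece $P$ of level $a$ and a level $b>a$, we call $x$ a {\it suspect} for $(P,b)$ if $P_a(x)=P$ and $m_a(x)\le b$. If the error $(u,x)$ has span $\{a+1,\ldots,b\}$, then $x$ is a suspect for $(Q_a,b)$.

\begin{claim}\label{cl:suspects}
There are at most $3k\cdot6^{\,b-a}$ suspects for $(P,b)$.
\end{claim}

\begin{proof}
Put $\ell=b-a$. A suspect forms an error with the centre $w$ of a piece inside $P$ whose level is between $a+1$ and $b$. There are at most $\frac32\cdot3^\ell$ such centres. The span of this error is a non-empty subset of $\{a+1,\ldots,b\}$. By Claim~\ref{cl:span}, each $w$ has at most $4k\ell$ errors of this kind. The total is at most $6k\ell\,3^\ell\le3k\cdot6^\ell$.
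\end{proof}

Next we give each black vertex one short word that distinguishes it in all sets of suspects simultaneously. The requirement resembles that of a tree code \cite{Sch}, and we meet it by a counting argument of the kind used in \cite{Ros}.

\begin{claim}\label{cl:words}
The black vertices can be assigned words of length $h$ over $q=36k+12$ letters so that, for every piece $P$ of level $a$ and every $b>a$, the suspects for $(P,b)$ have pairwise distinct factors in positions $a+1,\ldots,b$.
\end{claim}

\begin{proof}
Assign the words one at a time. By Claim~\ref{cl:suspects}, the vertices treated before $x$ forbid at most $3k\cdot6^\ell$ factors of length $\ell$ ending at any given position of its word. Let $A_j$ be the number of words of length $j$ with no forbidden factor, so that $A_0=1$. We prove by induction that $A_j\ge12A_{j-1}$.

An unsuccessful extension of an admissible word of length $j-1$ consists of an admissible word of some length $j-\ell$ followed by a forbidden factor of length $\ell$. By the induction hypothesis, $A_{j-\ell}\le12^{1-\ell}A_{j-1}$. Hence
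\[
A_j\ \ge\ qA_{j-1}-\sum_{\ell=1}^{j}3k\,6^\ell A_{j-\ell}\ \ge\ \Big(q-36k\sum_{\ell\ge1}2^{-\ell}\Big)A_{j-1}\ =\ 12A_{j-1}.
\]
Thus $A_h>0$, and a word is available for $x$.
\end{proof}

{\it The labels.} Number the vertices of $T$ in depth-first order, so that the descendants of each vertex form an interval.

A black vertex $x$ records the numbers of $\tau(x)$ and of the leaf of $\beta(x)$, the sequence of pieces $P_a(x)$, the sequence $m_a(x)$, and its word. A nested sequence of pieces takes $O(1)$ bits per level. The monotone sequence $m_a(x)$ takes $O(h)$ bits when its differences are written in unary. The word takes $O(h\log q)$ bits.

A white vertex $u$ records its interval of descendants and the sequence of pieces $Q_j$. For every error $(u,x)$, with span $\{a+1,\ldots,b\}$, it also stores an entry consisting of $a$, $b$ and the factor of the word of $x$ in these positions. By Claim~\ref{cl:span}, the spans have total size at most $4kh$. We sort the entries by $a$, and write in unary the differences between consecutive values of $a$ and the numbers $b-a$. All entries together then take $O(kh\log q)$ bits.

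The decoder uses the interval of $u$ to test whether $u\in\beta(x)$ and to compute the prediction. It reverses the prediction if $u$ has an entry $(a,b,f)$ such that $P_a(x)=Q_a$, $m_a(x)\le b$, and the word of $x$ has the factor $f$ in positions $a+1,\ldots,b$. The black vertex for which the entry was made passes this test, and by Claim~\ref{cl:words} no other black vertex does. So exactly the errors are reversed.
\end{proof}

\subsection{Finding the tree}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $k=t-1$. We treat separately the white vertices adjacent to at most half of the black vertices and the remaining white vertices. A black vertex receives one label for each of the two groups. Since $\widetilde{F_t}=F_t$, bipartite complementation reduces the second group to the first. White vertices of degree at most $2k$ simply list their neighbours. We may thus assume that every white vertex has more than $2k$ neighbours and is adjacent to at most half of the black vertices.

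Order the white vertices by non-decreasing degree, and say that two of them {\it meet} if they have a common neighbour. Two vertices that meet also have a common non-neighbour. As $F_t$ is forbidden, one of them has at most $k$ private neighbours, and then so does the earlier one. That is,
\begin{equation}\label{eq:meet}
\text{if $u$ meets a later vertex $v$, then } |N(u)-N(v)|\le k .
\end{equation}
Let the {\it parent} of $u$ be the first later vertex that meets $u$, if there is one. This defines a rooted forest.

We claim that a vertex later than $u$ meets $u$ if and only if it is above $u$. We use induction, starting from the end of the order. The claim is trivial if $u$ has no parent, so let $w$ be its parent.

Suppose $v\ne w$ is later than $u$ and meets $u$. By \eqref{eq:meet}, each of $v$ and $w$ is adjacent to all but at most $k$ of the more than $2k$ neighbours of $u$. So $v$ meets $w$. It is also later than $w$, and hence above $w$.

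Conversely, suppose $v$ is above $w$. Then $v$ meets $w$, so $|N(w)-N(v)|\le k$. Since $|N(u)\cap N(w)|>k$, the vertex $v$ meets $u$. This proves the claim.

Add a root adjacent to all black vertices, placed above the whole forest. By the claim, the neighbours of each black vertex $x$ lie on one branch, and by \eqref{eq:meet} the tree satisfies $(*)$. If a vertex $v$ has more than two children, insert between $v$ and its children a binary tree of new vertices, each with neighbourhood $N(v)$. This preserves $(*)$ and at most doubles the number of white vertices.

Choose $\beta(x)$ to be a branch containing all the original neighbours of $x$. Lemma~\ref{lem:tree} now gives the required labels, because an original white vertex outside $\beta(x)$ is not adjacent to $x$.
\end{proof}

Theorem~\ref{thm:one} with $t=2$ answers the question of \cite{AALM}. More generally, it yields a dichotomy.

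\begin{corollary}
Let $H$ be a coloured bipartite graph with two white vertices, and let $X$ be the class of coloured bipartite graphs with no induced $H$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ admits an implicit representation;
\item[(ii)] $X$ is at most factorial;
\item[(iii)] the white vertices of $H$ have at most one common neighbour and at most one common non-neighbour.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). If (iii) fails, then $X$ contains all $C_4$-free bipartite graphs or all their bipartite complements. There are $2^{\Omega(n^{3/2})}$ of these, as the subgraphs of the incidence graph of a projective plane show. If (iii) holds, then $H$ is an induced subgraph of some $F_t$, and Theorem~\ref{thm:one} applies.
\end{proof}

\section{Conclusion}

We have shown that minimal superfactorial classes and minimal classes without implicit representation exist, that they contain all the classes they are supposed to delimit, and that bipartite, co-bipartite and split graphs do not control factorial speed. The constructions behind Theorems~\ref{thm:minimal} and~\ref{thm:gap} are probabilistic and give no finite list of forbidden induced subgraphs. We therefore leave three questions open for classes defined by such a list. Can such a class be minimal superfactorial? Does the conjecture of \cite{LMZ} hold for these classes? Can such a class be factorial and have no implicit representation?

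The smallest open instance of the last question lies just beyond Theorem~\ref{thm:one}. The path $P_7$ has three vertices in one of its parts, and our method does not decide whether $P_7$-free bipartite graphs admit an implicit representation. Finally, Theorem~\ref{thm:forest} suggests a question about speeds: is every class of bipartite graphs that excludes a caterpillar and the bipartite complement of a caterpillar at most factorial?

\begin{thebibliography}{99}

\bibitem{AAALZ} B. Alecu, V.E. Alekseev, A. Atminas, V. Lozin, V. Zamaraev, Graph parameters, implicit representations and factorial properties, {\it Discrete Math.} 346 (2023) 113573.

\bibitem{AALM} B. Alecu, A. Atminas, V. Lozin, D. Malyshev, Combinatorics and algorithms for quasi-chain graphs, arXiv:2104.04471.

\bibitem{Allen} P. Allen, Forbidden induced bipartite graphs, {\it J. Graph Theory} 60 (2009) 219--241.

\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as, R. Morris, The structure of almost all graphs in a hereditary property, {\it J. Combin. Theory Ser. B} 101 (2011) 85--110.

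\bibitem{BBW} J. Balogh, B. Bollob\'as, D. Weinreich, The speed of hereditary properties of graphs, {\it J. Combin. Theory Ser. B} 79 (2000) 131--156.

\bibitem{BDSZZ} \'E. Bonnet, J. Duron, J. Sylvester, V. Zamaraev, M. Zhukovskii, Tight bounds on adjacency labels for monotone graph classes, {\it Proc. ICALP} 2024.

\bibitem{EH} P. Erd\H{o}s, A. Hajnal, On chromatic number of graphs and set-systems, {\it Acta Math. Acad. Sci. Hungar.} 17 (1966) 61--99.

\bibitem{FHH} T. Feder, P. Hell, J. Huang, List homomorphisms and circular arc graphs, {\it Combinatorica} 19 (1999) 487--505.

\bibitem{FPS} J. Fox, J. Pach, A. Suk, Enumeration of intersection graphs of $x$-monotone curves, {\it Proc. Graph Drawing} 2024.

\bibitem{HH} H. Hatami, P. Hatami, The implicit graph conjecture is false, {\it Proc. FOCS} 2022, 1134--1137.

\bibitem{KNR} S. Kannan, M. Naor, S. Rudich, Implicit representation of graphs, {\it SIAM J. Discrete Math.} 5 (1992) 596--603.

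\bibitem{LMZ} V. Lozin, C. Mayhill, V. Zamaraev, A note on the speed of hereditary graph properties, {\it Electron. J. Combin.} 18 (2011) P157.

\bibitem{LZ15} V. Lozin, V. Zamaraev, Boundary properties of factorial classes of graphs, {\it J. Graph Theory} 78 (2015) 207--218.

\bibitem{LZ17} V. Lozin, V. Zamaraev, The structure and the number of $P_7$-free bipartite graphs, {\it European J. Combin.} 65 (2017) 143--153.

\bibitem{Mat} J. Matou\v{s}ek, {\it Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{NR} J. Ne\v{s}et\v{r}il, V. R\"odl, Partitions of vertices, {\it Comment. Math. Univ. Carolin.} 17 (1976) 85--95.

\bibitem{Ros} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, {\it Electron. J. Combin.} 27 (2020) P3.43.

\bibitem{Sch} L.J. Schulman, Coding for interactive communication, {\it IEEE Trans. Inform. Theory} 42 (1996) 1745--1756.

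\bibitem{SZZ} J. Sylvester, V. Zamaraev, M. Zhukovskii, Small classes have linear neighbourhood complexity, arXiv:2611.15299.

\end{thebibliography}

\end{document}
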